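\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist{itemsep=0.25em,topsep=0.4em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Sb}{\overline S}
\newcommand{\gb}{\overline g}

\title{\textbf{The Recurrent Fiscal Alibi}\\
\large Spending Risk and Opportunistic Rents at Every Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukyanov and Ly show that riskier legitimate spending raises the value of an opportunistic government. Their theorem covers two periods and one spending need, under a solvency assumption and a restriction on beliefs. We prove it for every finite or infinite horizon, arbitrary dependence among recurrent needs, and every Nash equilibrium without default. One formula gives the value in all such equilibria. We identify when a spread raises it strictly, and characterize the pairs of need processes that are ranked in every economy satisfying the two-period curvature condition. That condition remains necessary and sufficient for independent needs. For general spreads of two or more needs, the exact condition is strictly stronger. The ordering also holds at every reputation in a stationary economy with hidden political turnover. It can fail when honest governments default.
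\end{abstract}

\noindent\textbf{Keywords:} government reputation; recurrent fiscal needs; convex order; persistence; political turnover.\\
\textbf{JEL codes:} C73; D82; D83; H11.

\section{Introduction}

Suppose a government presents a large bill in several consecutive years. Each demand might reflect a real expense, and a run of bad years is possible even under an honest administration. Citizens must therefore judge the whole record. How much an opportunist can collect depends on the size of legitimate needs, on their variability, and on whether large needs tend to arrive together.

\citet{LL} study this problem when there is one need. An honest government levies what it must spend. An opportunist either imitates such a levy or confiscates output, and its reputation determines how much there is to seize in a second and final period. Their main result, Theorem 4.1, is that a mean-preserving spread of the need weakly raises the opportunist's value. They assume a positive continuous density, beliefs given by local likelihood ratios, and needs below the smallest possible tax base. They leave recurrent needs open.

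The extension is not a direct iteration. With several needs, the reward for reputation is itself an equilibrium object that changes with the need distribution. When needs are dependent, reputation is no longer a sufficient state variable. Reputation can also fall over time, so solvency at the initial reputation does not ensure solvency later.

Our first result solves the model at every horizon. In any equilibrium, the tax base is the part of the opportunist's value that it has not yet collected, capped at capacity. The base determines the probability that the government refrains from confiscation. Bayes' rule ties the product of these probabilities to the prior $p$. In the benchmark economy, with labor elasticity $1/\gamma$, discount factor $\beta$ and needs $G_0,G_1,\dots$, the value is the smallest $v$ such that
\begin{equation}
 p\,\E\prod_{t=0}^{T}\max\left\{1,
 \left(\frac{\beta^t}{\bigl(v-\sum_{s<t}\beta^sG_s\bigr)_+}\right)^{\gamma}\right\}\leq1,
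 \label{eq:intro}
\end{equation}
where division by zero gives $+\infty$. This requires no density, independence, or restriction on beliefs.

Our second and main result is that every mean-preserving spread of the need process weakly raises this value. Whenever \eqref{eq:intro} binds, the increase is strict exactly when the spread changes the distribution of cumulative needs above an explicit cutoff at some date. Greater positive dependence among needs also weakly raises the value.

We then determine how far the comparison extends. Let $C(q)$ be labor supply when citizens keep their marginal output with probability $q$. The two-period condition of \citet{LL} is $2C'+qC''\geq0$. We find the exact order on need processes under which rents rise in every economy with this curvature. The condition is necessary and sufficient for spreads of independent needs at every horizon. For arbitrary spreads of two or more needs, it must be replaced by $C'+qC''\geq0$.

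Finally, we let the government's type change without citizens observing the change. Confiscation then leaves a positive continuation value, which itself responds to spending risk. With independent and identically distributed needs, the value is again unique, even among history-dependent equilibria, and a spread weakly raises it at every reputation.

The treatment of solvency deserves a comment. If levies must be paid out of current output, our results apply to every equilibrium in which the honest government can finance its needs. With permanent types and a finite horizon, we give an exact condition for such an equilibrium to exist. If citizens can pay legitimate-looking levies out of other wealth, an equilibrium always exists and no solvency condition is needed. An example shows that the ordering cannot be extended to equilibria with default.

\subsection{Related literature}

The stage game, the one-need equilibrium equation, and the idea of obtaining the risk comparison from a convex likelihood kernel are due to \citet{LL}. Their value equation and their Theorem 4.1 are the case $T=1$ of the results below.

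Reputational equilibria built on indifference about when to betray go back to \citet{KW}, \citet{MR} and \citet{Barro}. The observation that the prior bounds a product of one-step probabilities is the basis of \citet{FL}. We use a version of that bound averaged over the honest type's paths, and show that it determines the value exactly.

The turnover process is that of \citet{Phelan}, who obtains a unique Markov equilibrium without hidden needs. In \citet{AP}, an opportunistic sovereign imitates partial defaults that are forced on a commitment type. \citet{AGP} study trust when citizens cannot tell whether a shock warrants government action. Our question is how rents vary with the law of the need process. The stochastic orders involved are standard; see \citet{RS} and \citet{SS}.

Section \ref{sec:model} describes the model and Section \ref{sec:eq} solves it. Section \ref{sec:risk} contains the risk comparisons. Section \ref{sec:turn} adds turnover and Section \ref{sec:num} gives illustrations. The proofs and the default example are in the appendices.

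\section{Environment}
\label{sec:model}

\subsection{Government types and spending needs}

Dates are the integers $t$ with $0\leq t\leq T$, where $1\leq T\leq\infty$. The discount factor is $\beta\in(0,1]$, with $\beta<1$ if $T=\infty$. The government is honest with probability $p\in(0,1)$ and opportunistic otherwise. Its type is permanent until Section \ref{sec:turn}.

At each date $t<T$, the honest type privately observes a need $G_t$ and levies that amount. The path $G=(G_t)_{t<T}$ has an arbitrary Borel law $P$ on $[0,\gb]^T$, for some $\gb<1$. Needs may be discrete, serially dependent, or drawn from a distribution that citizens learn over time. Let $K$ be the support of $P$, which is compact in the product topology. Cumulative discounted needs and their maximum are
\[
 S_t(g)=\sum_{s<t}\beta^sg_s,
 \qquad
 \Sb=\max_{g\in K}S_T(g).
\]

\subsection{Timing, production, and solvency}

At each date, atomistic citizens first supply labor $L_t$, which produces output $L_t$. The government then imposes a lump-sum \emph{ordinary levy} or confiscates all output. Its action is public. The opportunist maximizes discounted receipts. If $T$ is finite, then at date $T$ the honest type takes nothing and the opportunist confiscates.

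If citizens expect no confiscation with probability $q$, they supply $C_t(q)$. Each schedule $C_t$ is a continuous increasing bijection from $[0,1]$ onto $[0,A_t]$, where $1\leq A_t\leq A<\infty$. Its inverse is the marginal disutility of labor. Define
\begin{equation}
 k_t(x)=\frac{1}{C_t^{-1}(\min\{x,A_t\})}\quad(x>0),
 \qquad k_t(x)=\infty\quad(x\leq0).
 \label{eq:k}
\end{equation}
The \emph{benchmark} is $C_t(q)=q^{1/\gamma}$ with $\gamma>0$, so that $k_t(x)=\max\{1,x^{-\gamma}\}$ for $x>0$.

The government is \emph{exposed} if it confiscates, or if its levies cease to be an initial segment of a path in $K$. An exposed government collects nothing at later dates. We consider two financing rules.

\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item Under \emph{internal finance}, the rule in \citet{LL}, an ordinary levy must lie in $[0,L_t)$. We include solvency in the definition of equilibrium: $G_t<L_t$ almost surely under the honest type, for each $t<T$. No default convention is then needed.\footnote{With internal finance and finite $T$, the assumption about exposure is without loss. Without it, labor at date $T$ is almost surely zero after exposure, because the government is known to be opportunistic. If this holds at all dates after $t$, an exposed government gets less than $L_t$ from the ordinary levies it uses at $t$, and at least $L_t$ from confiscation. It therefore confiscates, and $L_t=0$. Setting continuation payoffs to zero after off-path exposure only makes deviations less attractive. For $T=\infty$ the assumption is substantive; Section \ref{sec:turn} replaces it.}
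\item Under \emph{outside finance}, a levy that does not expose the government can be collected whatever the level of output, with citizens drawing on other wealth if necessary. Other ordinary levies must lie in $[0,L_t)$.
\end{enumerate}

\subsection{Beliefs and equilibrium}

An ordinary levy that exposes the government is strictly worse than confiscation. We may therefore describe the opportunist's choice as a \emph{plan} $(\tau,g)$: follow the path $g\in K$ before date $\tau\leq T$ and confiscate at $\tau$. When $T=\infty$, the choice $\tau=\infty$ means never confiscating.

Let $\F_t$ be the $\sigma$-field on $K$ generated by $g_0,\dots,g_{t-1}$. Labor is an $\F_t$-measurable function $L_t:K\to[0,A_t]$. A plan pays
\begin{equation}
 S_\tau(g)+\beta^\tau L_\tau(g),
 \label{eq:payoff}
\end{equation}
where the last term is zero if $\tau=\infty$. All plans are feasible under outside finance. Under internal finance, feasibility means $g_t<L_t(g)$ for all $t<\tau$.

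A strategy $\sigma$ is a probability distribution over plans. It defines measures
\[
 Q_t(B)=pP(B)+(1-p)\,\sigma(\tau\geq t,\ g\in B).
\]
For $B\in\F_t$, this is the probability of reaching date $t$ unexposed with a history in $B$. If $T$ is finite, $Q_{T+1}=pP$. The conditional probability of no confiscation is the $\F_t$-measurable function $q_t$ satisfying
\begin{equation}
 Q_{t+1}(B)=\int_Bq_t\,dQ_t\qquad(B\in\F_t).
 \label{eq:bayes}
\end{equation}

An \emph{equilibrium} is a pair $(\sigma,(L_t))$ such that $L_t=C_t(q_t)$ holds $Q_t$-almost everywhere, $\sigma$ is concentrated on maximizers of \eqref{eq:payoff} among feasible plans, and solvency holds if finance is internal. This is Nash equilibrium. It places no restriction on beliefs at null histories, so our uniqueness statements apply to every refinement.

\section{Equilibrium: one formula for every horizon}
\label{sec:eq}

Suppose the opportunist's value is $v$. After collecting $g_0,\dots,g_{t-1}$, it must still obtain, in date-$t$ units,
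\[
 x_t(v,g)=\beta^{-t}\bigl(v-S_t(g)\bigr).
\]
The base cannot exceed $x_t$, since confiscation would then pay more than $v$. If the base is below $x_t$, the opportunist does not confiscate and citizens work at capacity. Hence $L_t=\min\{A_t,x_t\}$ and $q_t=1/k_t(x_t)$. Multiplying over dates leads to
\begin{equation}
 \Phi_v(g)=\prod_{t=0}^Tk_t\bigl(x_t(v,g)\bigr),
 \qquad
 N_P(v)=\E_P\,\Phi_v(G)\in[1,\infty].
 \label{eq:N}
\end{equation}

\begin{lemma}
\label{lem:N}
The function $N_P$ is non-increasing and right-continuous. It is infinite below $\Sb$, finite and continuous above $\Sb$, and equal to one on $[\Sb+A,\infty)$. If $u<v$ and $1<N_P(v)<\infty$, then $N_P(u)>N_P(v)$.
\end{lemma}

We can therefore define
\begin{equation}
 \boxed{V(P)=\min\{v:\ pN_P(v)\leq1\}.}
 \label{eq:V}
\end{equation}

\begin{theorem}
\label{thm:eq}
Under either financing rule, the opportunist's value in every equilibrium is $V(P)$, and
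\begin{equation}
 L_t=\min\bigl\{A_t,\ \beta^{-t}(V(P)-S_t)\bigr\}
 \qquad Q_t\text{-almost everywhere}.
 \label{eq:L}
\end{equation}
In particular, levies never exceed output on the equilibrium path. There are two cases.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item \textbf{Betrayal in bounded time.} If $pN_P(\Sb)>1$, then $V(P)>\Sb$ is the unique root of $pN_P(v)=1$. An equilibrium exists under both rules. The equilibrium outcome is unique, and the opportunist confiscates by a fixed finite date.
\item \textbf{The largest alibi.} If $pN_P(\Sb)\leq1$, then $V(P)=\Sb$. An equilibrium exists under outside finance. Under internal finance with $T<\infty$, one exists if and only if $pN_P(\Sb)=1$. Under internal finance with $T=\infty$, one exists if some path in $K$ attaining $\Sb$ has infinitely many positive needs.
\end{enumerate}
\end{theorem}

For $T=1$ in the benchmark, $pN_P(V)=1$ is the equation in Theorem 3.2 of \citet{LL}. Their solvency assumption is $\Sb<p^{1/\gamma}$. It makes solvency automatic and implies case (i), because $N_P(\Sb)\geq k_0(\Sb)>1/p$. Their outcome is thus unique without their belief restriction or density assumption.

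\section{Spending risk and opportunistic rents}
\label{sec:risk}

\subsection{The convex-order result}

We compare need processes $G$ and $G'$ with laws $P$ and $P'$, keeping all other primitives fixed. Call $P'$ a \emph{mean-preserving spread} of $P$ if the processes can be defined on one probability space with $\E[G'_t\mid G]=G_t$ for all $t$. For finite $T$ this is equivalent to the multivariate convex order \citep{Strassen}. The added noise may be correlated across dates and may depend on the whole path $G$.

Call the economy \emph{convex} if every $k_t$ is convex on $(0,\infty)$, and \emph{log-convex} if every $\log k_t$ is. Log-convexity implies convexity, and the benchmark is log-convex for every $\gamma>0$.

\begin{theorem}
\label{thm:main}
Let $1\leq T\leq\infty$ and let the economy be log-convex. Suppose that $P'$ is a mean-preserving spread of $P$ or, more generally, that some coupling satisfies $\E[S_t(G')\mid G]\geq S_t(G)$ at every date. Then
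\[
 V(P')\geq V(P),
\]
with strict inequality if and only if $pN_{P'}(V(P))>1$.

In the benchmark, if $pN_P(\Sb)\geq1$, the inequality is strict if and only if, at some date $t$, the distribution of
\begin{equation}
 \bigl(S_t-V(P)+\beta^t\bigr)_+
 \label{eq:tail}
\end{equation}
under $P'$ differs from its distribution under $P$.
\end{theorem}

By Theorem \ref{thm:eq}, this compares any equilibrium of one economy with any equilibrium of the other. The condition $pN_P(\Sb)\geq1$ holds whenever a finite-horizon equilibrium with internal finance exists. For $T=1$, the cutoff in \eqref{eq:tail} is the mimicry cutoff $V-\beta$ of \citet{LL}. With recurrent needs there is one cutoff for each date, and it applies to cumulative levies.

The theorem also orders production. The labor rule \eqref{eq:L} depends on the need process only through the value, so a spread shifts that rule weakly upward at every levy history.

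\subsection{The exact order on need processes}

A mean-preserving spread is not the only change that helps the opportunist. The next result identifies all changes that do so in every convex economy.

\begin{theorem}
\label{thm:order}
Fix $T$, $\beta$, $P$ and $P'$. Then $V(P')\geq V(P)$ for every prior and every convex economy if and only if
\begin{equation}
 \boxed{\E_{P'}\prod_{t=1}^n(S_t-c_t)_+\ \geq\ \E_P\prod_{t=1}^n(S_t-c_t)_+}
 \label{eq:order}
\end{equation}
for every finite $n\leq T$ and all $c_1,\dots,c_n\in\mathbb R$.
\end{theorem}

Condition \eqref{eq:order} is known as the upper orthant-convex order, applied here to cumulative needs. With one need it is the increasing convex order. With several needs it also responds to dependence.

\begin{corollary}
\label{cor:dep}
In a convex economy, $V(P')\geq V(P)$ in each of the following cases.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
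\item Needs are independent across dates under both laws, and each $G'_t$ is a mean-preserving spread of $G_t$.
\item $\E_{P'}f\geq\E_Pf$ for every continuous supermodular function $f$ of finitely many needs.
\end{enumerate}
Among processes with given one-date distributions, the comonotone process maximizes the opportunist's value.
\end{corollary}

When the one-date distributions are identical, the best cover is therefore a need that is drawn once and then repeated. A large levy costs reputation when it first appears, but it makes later large levies plausible.

\subsection{Two necessary and sufficient curvature conditions}

Now let $C_t=C$ for all $t\geq1$, where $C(1)=1$ and $C$ is twice continuously differentiable on $(0,1)$ with $C'>0$.

\begin{theorem}
\label{thm:curv}
Fix the horizon $T$ and the labor schedules.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item Every date-by-date mean-preserving spread of independent needs weakly raises $V$, for all $p$ and $\beta$, if and only if $2C'(q)+qC''(q)\geq0$ on $(0,1)$.
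\item Let $T\geq2$. Every mean-preserving spread of every need process weakly raises $V$, for all $p$ and $\beta$, if and only if
\begin{equation}
 \boxed{C'(q)+qC''(q)\geq0\quad\text{on }(0,1).}
 \label{eq:strong}
\end{equation}
\end{enumerate}
When either condition fails, the corresponding reversal occurs between two economies in case (i) of Theorem \ref{thm:eq}.
\end{theorem}

For $T=1$, part (i) is the criterion in Theorem 4.2 of \citet{LL}. Part (ii) shows that their criterion ceases to suffice once there are two needs. For example, $C(q)=3q/(1+2q)$ satisfies it but violates \eqref{eq:strong} for $q>1/2$. The reason is that noise can move the bases at two dates in opposite directions. The likelihood factors multiply, so the effect depends on the curvature of their logarithms.

\section{Political turnover}
\label{sec:turn}

Let $T=\infty$ and $C_t=C$ for all $t$, with $C(1)=1$, and write $k$ for the function in \eqref{eq:k}. Needs are independent with an arbitrary common distribution $F$. Let $\gb<1$ be the maximum of its support, so that $\Sb=\gb/(1-\beta)$.

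Exposure no longer ends collection. Between dates, an honest government is replaced by an opportunist with probability $\delta>0$, and an opportunist by an honest government with probability $\varepsilon>0$, where $\delta+\varepsilon<1$. Replacement is unobserved. A replaced opportunist gets nothing further, and $\beta$ includes its probability of survival. An end-of-period posterior $\hat\mu$ becomes the reputation $\varepsilon+(1-\delta-\varepsilon)\hat\mu$. Reputations, including the initial one, lie in $[\varepsilon,1-\delta]$.

The public history records each levy in $[0,\gb]$. It records a larger levy as confiscation, which makes such a levy dominated.\footnote{This entails no loss for Markov equilibria, since both actions lead to reputation $\varepsilon$. It excludes trigger strategies that reward an openly illegitimate levy relative to confiscation.} Under outside finance, all levies in $[0,\gb]$ are feasible. Under internal finance, levies must be below output, and we require solvency at every history.

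An equilibrium assigns to each history a reputation $\mu$, labor $L$, and a measure $M$ of mass $m\leq1$ over the opportunist's feasible levies. Labor is $C(q)$, where $q=\mu+(1-\mu)m$. The posterior is zero after confiscation. After a levy $g$ it is $\hat\mu(g)$, any $[0,1]$-valued version of the density of $\mu F$ with respect to $\mu F+(1-\mu)M$. The opportunist acts optimally at every history. Strategies may depend measurably on the entire history.

Define the continuous, non-decreasing and convex map $\Gamma:[1,\infty]\to[1,\infty]$ by
\[
 \Gamma(z)=\max\left\{1,\frac{(1-\delta-\varepsilon)z}{1-\varepsilon z}\right\}\quad(z<1/\varepsilon),
 \qquad \Gamma(z)=\infty\quad(z\geq1/\varepsilon).
\]
If the posterior $\hat\mu$ leads to reputation $\mu'$, then $1/\hat\mu=\Gamma(1/\mu')$. Let $b$ be a candidate value after confiscation. For $b,v\geq\Sb$, set $n_b^0(v)=1$ and
\begin{equation}
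 n_b^{j+1}(v)=k(v-\beta b)\;\E_F\,\Gamma\!\left(n_b^j\!\left(\frac{v-G}{\beta}\right)\right).
 \label{eq:rec}
\end{equation}
The iterates increase to a limit $n_b(v)\in[1,\infty]$, which takes the place of $N_P$. Put
\begin{equation}
 b_F=\min\{b\geq\Sb:\varepsilon n_b(b)\leq1\},
 \qquad
 V_F(\mu)=\min\{v\geq\Sb:\mu n_{b_F}(v)\leq1\}.
 \label{eq:VF}
\end{equation}

\begin{theorem}
\label{thm:turn}
In the economy with turnover, the following statements hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item In every equilibrium, under either financing rule, the opportunist's value at a history with reputation $\mu$ is $V_F(\mu)$.
\item A Markov equilibrium always exists under outside finance. One exists under internal finance if $b_F>\Sb$, and in particular if $\gb<C(\varepsilon)$.
\item If $k$ is convex and $F'$ is a mean-preserving spread of $F$, then $V_{F'}(\mu)\geq V_F(\mu)$ for every $\mu\in[\varepsilon,1-\delta]$.
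\end{enumerate}
\end{theorem}

A spread now has two effects. It improves the cover available at a given reputation, and it raises the value that remains after confiscation. The second effect weakens the incentive for restraint, but it cannot overturn the gain to the opportunist.

\section{Numerical illustrations}
\label{sec:num}

Take the permanent-type benchmark with $T=2$, $\gamma=\beta=1$ and $p=1/2$. For $\Sb<V<1$, the equilibrium equation is
\[
 \E\,\frac{1}{V(V-G_0)(V-G_0-G_1)}=2.
\]
In the last three rows below, each need equals $0$ or $0.2$ with equal probability.
\begin{center}
\begin{tabular}{lc}
\toprule
Need process & $V$\\
\midrule
$G_0=G_1=0.1$ & $0.898$\\
$G_1=0.2-G_0$ & $0.902$\\
$G_0$ and $G_1$ independent & $0.918$\\
$G_1=G_0$ & $0.931$\\
\bottomrule
\end{tabular}
\end{center}
Each random process is a spread of the deterministic one. The differences among the three come entirely from dependence.

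For a second illustration, take the permanent-type benchmark with $T=\infty$ and independent, identically distributed needs whose support has maximum $\gb>0$. By Theorem \ref{thm:eq}, an equilibrium with internal finance exists for every prior. If $\gb\geq1-\beta$, then $x_t(\Sb,g)\geq1$ on all of $K$. Hence $N_P(\Sb)=1$ and $V=\gb/(1-\beta)$. The value of such a patient opportunist depends on the need distribution only through the largest expense an honest government might face.

\section{Conclusion}

Spending risk raises opportunistic rents at every horizon, and the result survives dependent needs and unrestricted beliefs. With independent, identically distributed needs, it also survives hidden turnover. Recurrence adds two findings: positive dependence among needs is a separate source of cover, and general spreads require more curvature than the two-period model suggests.

These results concern the opportunist's value and the tax base under lump-sum levies. They do not order citizen welfare, and they do not cover proportional taxes, for which \citet{LL} give a reversal with two periods.

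\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Each $k_t$ is continuous and non-increasing as a map from $\mathbb R$ to $[1,\infty]$. So $N_P$ is non-increasing. Monotone convergence, applied to $\sum_t\log k_t$ and then to the expectation, gives right-continuity.

If $v<\Sb$, the set $\{S_t>v\}$ is nonempty and open in $K$ for some finite $t$. It has positive probability, and $\Phi_v=\infty$ on it. If $v>\Sb$, then $x_t\geq\beta^{-t}(v-\Sb)$ on $K$. Locally uniformly in $v$, all factors are therefore bounded and only finitely many differ from one. This gives finiteness and continuity. All factors equal one when $v\geq\Sb+A$.

Finally, suppose $1<N_P(v)<\infty$. With positive probability, $\Phi_v$ is finite and some $x_t$ lies in $(0,A_t)$. Since $k_t$ is strictly decreasing there, $\Phi_u>\Phi_v$ on this event for every $u<v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
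The descriptions of $V(P)$ in (i) and (ii) follow from Lemma \ref{lem:N}. Consider any equilibrium, let $v$ be its value, and write $x_t=x_t(v,\cdot)$.

\emph{Step 1: the tax base.} Under either rule, the plan $(T,g)$ is feasible for $P$-almost every $g$. Thus $v\geq S_T$ almost surely, and continuity of $S_T$ gives $v\geq\Sb$. The plan $(t,g)$ is feasible for $Q_t$-almost every $g$, so $L_t\leq x_t$ almost everywhere. On the set $B=\{L_t<x_t\}\in\F_t$, confiscation at $t$ pays less than $v$. Hence $Q_{t+1}(B)=Q_t(B)$, which implies $q_t=1$ and $L_t=A_t$ almost everywhere on $B$. It follows that
\begin{equation}
 L_t=\min\{A_t,x_t\},\qquad q_t=1/k_t(x_t)
 \qquad Q_t\text{-almost everywhere}.
 \label{eq:A-q}
\end{equation}
Since $x_t-g_t=\beta x_{t+1}\geq0$ and $g_t<1\leq A_t$, no levy on the equilibrium path exceeds output.

\emph{Step 2: the value.} Let $I_t=\int\prod_{s<t}k_s(x_s)\,dQ_t$, so that $I_0=1$. The product $\prod_{s\leq t}k_s(x_s)$ is $\F_t$-measurable. By \eqref{eq:bayes} and \eqref{eq:A-q}, with $\infty\cdot0=0$,
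\begin{equation}
 I_{t+1}=\int q_t\prod_{s\leq t}k_s(x_s)\,dQ_t\leq I_t.
 \label{eq:A-I}
\end{equation}
Equality holds if $x_t>0$ $Q_t$-almost everywhere. Because $Q_t\geq pP$, we obtain $p\,\E_P\prod_{s<t}k_s(x_s)\leq1$. Taking $t=T+1$, or letting $t\to\infty$, gives $pN_P(v)\leq1$. Thus $v\geq V(P)\geq\Sb$, which settles the case $v=\Sb$.

Suppose $v>\Sb$. Then every $x_t$ is positive on $K$, so every $I_t$ equals one. Let $n=T+1$ if $T$ is finite. Otherwise choose $n$ with $\Sb+\beta^nA<v$; plans with $\tau\geq n$ are then suboptimal, and $k_t(x_t)=1$ for $t\geq n$. In both cases $Q_n=pP$ and $1=I_n=pN_P(v)$. The last assertion of Lemma \ref{lem:N} gives $v=V(P)$.

Moreover, when $v>\Sb$, the restriction of $Q_t$ to $\F_t$ has density $k_t(x_t)$ with respect to that of $Q_{t+1}$. Working backward from $Q_n=pP$ determines all these restrictions. They determine the joint law of $\tau$ and the levies before $\tau$. This proves uniqueness of the outcome and the bound on $\tau$ in (i).

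\emph{Step 3: necessity under internal finance.} Let $T$ be finite. Solvency and feasibility give $g_t<L_t\leq x_t$, and hence $x_{t+1}>0$, $Q_{t+1}$-almost everywhere for $t<T$. They also give $x_0>0$. So \eqref{eq:A-I} is always an equality and $pN_P(v)=1$. In case (ii), this says that $pN_P(\Sb)=1$.

\emph{Step 4: existence.} Now set $v=V(P)$ and define $L_t$ and $q_t$ by \eqref{eq:A-q} on all of $K$. Every plan pays at most $v$, and a plan $(t,g)$ with $q_t(g)<1$ pays exactly $v$.

Let $R_t=\prod_{s\geq t}k_s(x_s)$. Since $\E_PR_0\leq1/p$, these products are almost surely finite. They decrease to one, with $R_{T+1}=1$ if $T$ is finite. Let $\rho=1-pN_P(v)\geq0$, and note that $\rho>0$ implies $v=\Sb$. Choose $g^*\in K$ attaining $\Sb$.

Define $(1-p)\sigma$ as the sum of two measures. The first assigns $p(R_t-R_{t+1})\,dP$ to plans with $\tau=t$. The second has mass $\rho$, follows $g^*$, and confiscates with probability $1-q_t(g^*)$ upon reaching date $t$. If $T$ is finite and $\rho>0$, then $q_T(g^*)=0$, so $\tau\leq T$. The total mass is $p(N_P(v)-1)+\rho=1-p$, as required. Writing $\Delta_g$ for the unit mass at $g$, we have
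\[
 Q_t=pR_t\,P+\rho\prod_{s<t}q_s(g^*)\,\Delta_{g^*}.
\]
Thus \eqref{eq:bayes} holds, and $L_t=C_t(q_t)$ by construction. Confiscation occurs only where $q_t<1$. The plan $(\infty,g^*)$ is used only if $\rho>0$, in which case it pays $\Sb=v$. This is an equilibrium under outside finance.

It is also an equilibrium under internal finance if all $x_t$ are positive along almost every path used. This holds $P$-almost surely because $R_0<\infty$, which covers $\rho=0$. It holds along $g^*$ if $g^*$ has infinitely many positive entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\ell_t=\log k_t$, $x_t=x_t(v,G)$ and $x'_t=x_t(v,G')$. Each $\ell_t:\mathbb R\to[0,\infty]$ is convex, non-increasing and lower semicontinuous, and $\E[x'_t\mid G]\leq x_t$. Conditional Jensen gives
\begin{equation}
 \E[\ell_t(x'_t)\mid G]\geq\ell_t(x_t).
 \label{eq:A-J}
\end{equation}
Applying it again to the exponential gives
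\begin{equation}
 \E[\Phi_v(G')\mid G]\geq\exp\Bigl(\sum_t\E[\ell_t(x'_t)\mid G]\Bigr)\geq\Phi_v(G).
 \label{eq:A-J2}
\end{equation}
Thus $N_{P'}\geq N_P$. The ordering and the first strictness criterion follow from \eqref{eq:V}.

Now take the benchmark, with common $\ell_t=\ell$, and let $v=V(P)$. If $pN_P(\Sb)\geq1$, then $pN_P(v)=1$. The values are therefore equal exactly when $N_{P'}(v)=N_P(v)$. Also, $x_t>0$ almost surely and $\E\ell(x_t)<\infty$.

We claim that almost sure equality in \eqref{eq:A-J} implies
\begin{equation}
 \min\{1,x'_t\}=\min\{1,x_t\}\quad\text{almost surely}.
 \label{eq:A-same}
\end{equation}
On $\{x_t\geq1\}$, equality forces $\ell(x'_t)=0$, that is, $x'_t\geq1$. On $\{x_t<1\}$, we have $\ell(y)>\ell(x_t)+\ell'(x_t)(y-x_t)$ for all $y\neq x_t$, while $\ell'(x_t)\E[x'_t-x_t\mid G]\geq0$. Equality then forces $x'_t=x_t$. This proves the claim.

If $N_{P'}(v)=N_P(v)$, then \eqref{eq:A-J2} holds with equality and finite terms. So does every instance of \eqref{eq:A-J}, and \eqref{eq:A-same} follows for all $t$. Conversely, suppose the two sides of \eqref{eq:A-same} have the same distribution for each $t$. Then $\E\ell(x'_t)=\E\ell(x_t)<\infty$, so \eqref{eq:A-J} is an equality. By the claim, $\Phi_v(G')=\Phi_v(G)$ almost surely. The identity $\beta^t(1-\min\{1,x_t\})=(S_t-v+\beta^t)_+$ completes the proof.
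\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Suppose \eqref{eq:order} holds. Dividing by $-c_t$ and letting $c_t\to-\infty$ removes the factor for date $t$. The inequality therefore holds for products over any finite set of dates. Single dates give $\max_KS_t\leq\max_{K'}S_t$, and hence $\Sb\leq\Sb'$, where primes refer to $P'$.

Fix $v>V(P')\geq\Sb'$. The function $y\mapsto k_t(\beta^{-t}(v-y))$ is finite, non-decreasing and convex on $(-\infty,v)$. On $[0,\Sb']$ it therefore equals
\[
 a_t+\int(y-c)_+\,\nu_t(dc)
\]
for some $a_t\geq1$ and finite nonnegative measure $\nu_t$. Only finitely many of these functions differ from one, and the date-zero factor of $\Phi_v$ is a constant. Expanding the product and applying Tonelli's theorem gives $N_P(v)\leq N_{P'}(v)\leq1/p$. So $V(P)\leq v$, and we let $v\downarrow V(P')$.

Conversely, suppose \eqref{eq:order} fails at $c_1,\dots,c_n$. Comparing leading coefficients in $\lambda$ shows that, for large $\lambda>0$,
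\begin{equation}
 \E_P\prod_{t=1}^n\bigl[1+\lambda(S_t-c_t)_+\bigr]
 >\E_{P'}\prod_{t=1}^n\bigl[1+\lambda(S_t-c_t)_+\bigr].
 \label{eq:A-lambda}
\end{equation}
Choose $v>1+\max\{\Sb,\Sb',c_1,\dots,c_n\}$. For $x>0$, set
\[
 k_t(x)=\max\{1,1/x\}+\lambda(v-c_t-\beta^tx)_+\qquad(1\leq t\leq n),
\]
and $k_t(x)=\max\{1,1/x\}$ at all other dates. Each $k_t$ is convex and decreases strictly from $\infty$ to one on $(0,A_t]$, where $A_t=\beta^{-t}(v-c_t)$ for $1\leq t\leq n$ and $A_t=1$ otherwise. These functions define a convex economy through \eqref{eq:k}.

On both supports, $x_t(v,\cdot)\geq1$. Thus \eqref{eq:A-lambda} reads $N_P(v)>N_{P'}(v)\geq1$. With $p=1/N_P(v)$, Lemma \ref{lem:N} gives $V(P)=v>V(P')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dep}]
In the product in \eqref{eq:order}, replace the positive part by a smooth, nonnegative, non-decreasing and convex approximation. All first and second partial derivatives of the product with respect to the needs are then nonnegative. In the limit, the product is convex in each need separately and supermodular. Condition \eqref{eq:order} follows directly in case (ii). It follows in case (i) by spreading one need at a time.

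The last assertion follows from (ii) and the rearrangement inequality in \citet{Tchen}: among random vectors with given compactly supported marginals, the comonotone vector maximizes the expectation of every continuous supermodular function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Write $k$ for the common function $k_t$, $t\geq1$. At $x=C(q)\in(0,1)$,
\[
 k''(x)=\frac{2C'(q)+qC''(q)}{q^3C'(q)^3},
 \qquad
 (\log k)''(x)=\frac{C'(q)+qC''(q)}{q^2C'(q)^3}.
\]
Both $k$ and $\log k$ are continuous, decreasing on $(0,1]$ and constant thereafter. Convexity on $(0,1)$ is thus equivalent to convexity on $(0,\infty)$. Sufficiency follows from Corollary \ref{cor:dep}(i) and Theorem \ref{thm:main}. Their proofs do not need the shape of $k_0$, since $x_0=v$ is deterministic.

For necessity, take $x^*\in(0,1)$ at which the relevant second derivative is negative. Choose $\beta<x^*$ and set $v=1/2+\beta x^*$. Let $\xi=\pm1$ with equal probability, and let $\eta>0$ be small. All needs not specified below are zero.

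For (i), take $G_0=1/2$ and $G'_0=1/2-\beta\eta\xi$. Then $x_1=x^*$ and $x'_1=x^*+\eta\xi$, while all later $x_t$ and $x'_t$ exceed one. Hence
\[
 \frac{N_{P'}(v)}{N_P(v)}=\frac{k(x^*+\eta)+k(x^*-\eta)}{2k(x^*)}<1.
\]

For (ii), keep $G_0$ and $G'_0$, and add
\[
 G_1=(1-\beta)x^*,\qquad G'_1=G_1+(1+\beta)\eta\xi.
\]
Then $x_1=x_2=x^*$, $x'_1=x^*+\eta\xi$ and $x'_2=x^*-\eta\xi$, while all later terms exceed one. Hence
\[
 \frac{N_{P'}(v)}{N_P(v)}=\frac{k(x^*+\eta)\,k(x^*-\eta)}{k(x^*)^2}<1.
\]

In both constructions, $P'$ is a mean-preserving spread of $P$, needs lie in $[0,1)$, and $v>\max\{\Sb,\Sb'\}$. Setting $p=1/N_P(v)\in(0,1)$ gives $V(P')<v=V(P)$. Each law has an atom that attains its maximal cumulative need at a finite date. Thus $N_P(\Sb)=N_{P'}(\Sb')=\infty$, and both economies are in case (i) of Theorem \ref{thm:eq}.
\end{proof}

The proof of Theorem \ref{thm:turn} uses the following properties of the recursion.

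\begin{lemma}
\label{lem:n}
On the domain $b,v\geq\Sb$, the limit $n_b$ is a fixed point of \eqref{eq:rec}, and the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item The limit and all iterates are jointly lower semicontinuous, non-increasing in $v$, and non-decreasing in $b$. For $c\geq0$, $n_{b+c}(v+\beta c)\leq n_b(v)$. If $v\geq1+\beta b$, then $n_b(v)=1$.
\item If $n_b(v)\leq z$ with $1<z<\infty$, then $n_b(u)<z$ for all $u>v$.
\item If $v>\Sb$ and $n_b(v)\leq1/\varepsilon$, then $n$ is jointly continuous at $(b,v)$.
\end{enumerate}
In particular, the minima in \eqref{eq:VF} exist and $V_F$ is bounded.
\end{lemma}

\begin{proof}
For $v\geq\Sb$ and $g\in[0,\gb]$,
\begin{equation}
 \frac{v-g}{\beta}\geq\Sb+\frac{v-\Sb}{\beta}\geq v.
 \label{eq:A-grow}
\end{equation}
The recursion is therefore well defined. Monotone convergence shows that its limit is a fixed point.

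Each property in (a) holds for the iterates by induction and passes to the increasing limit. Lower semicontinuity uses Fatou's lemma. For the inequality involving $c$, replacing $(b,v)$ by $(b+c,v+\beta c)$ leaves the first factor in \eqref{eq:rec} unchanged and raises the inner argument by $c\geq\beta c$. The last property uses \eqref{eq:A-grow} and $\Gamma(1)=1$.

For (b), the case $u\geq1+\beta b$ follows from (a). Otherwise $k(u-\beta b)<k(v-\beta b)<\infty$, and the expectation in the fixed-point equation is finite and no larger at $u$ than at $v$.

For (c), we show by induction that every iterate is jointly continuous at $(b,u)$ for all $u\geq v$. By \eqref{eq:A-grow}, the points $(u-g)/\beta$ form a compact subset of $(v,\infty)$. On that set, $n_b^j\leq n_b<1/\varepsilon$ by (b). Hence $\Gamma\circ n^j$ is finite and jointly continuous at these points, and bounded on a neighborhood of them. Bounded convergence completes the induction. Finally, (a) and \eqref{eq:A-grow} imply $n_b(v)=n_b^j(v)$ whenever $\Sb+\beta^{-j}(v-\Sb)\geq1+\beta b$. So $n$ coincides with a single iterate near $(b,v)$.
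\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turn}]
First note that
\begin{equation}
 V_F(\mu)\geq V_F(\varepsilon)=b_F.
 \label{eq:A-b}
\end{equation}
Indeed, $V_F$ is non-decreasing, and $\Sb\leq v<b_F$ implies $n_{b_F}(v)\geq n_v(v)>1/\varepsilon$.

Fix an equilibrium and let $W(h)$ be the opportunist's value at history $h$. This function is bounded. Levies arbitrarily close to $\gb$ are always feasible, so $\inf W\geq\gb+\beta\inf W$ and $W\geq\Sb$. Let $b^-$ and $b^+$ be the infimum and supremum of $W$ over histories with reputation $\varepsilon$. At every history, $k(L)=1/q$, and Bayes' rule gives
\begin{equation}
 q=\mu\,\E_F[1/\hat\mu(G)]+(1-\mu)M(\hat\mu=0).
 \label{eq:A-mass}
\end{equation}

\emph{Step 1: a lower bound.} We show that, at every history,
\begin{equation}
 n_{b^-}(W(h))\leq1/\mu(h).
 \label{eq:A-low}
\end{equation}
The inequality holds for $n^0$. Suppose it holds for $n^j$ at all histories, and write $v=W(h)$. Confiscation is available, so $L\leq v-\beta b^-$ and $k(v-\beta b^-)\leq1/q$. Also, $F$-almost every levy is feasible, so $W(h,g)\leq(v-g)/\beta$. The induction hypothesis then gives $\Gamma(n^j_{b^-}((v-g)/\beta))\leq1/\hat\mu(g)$. By \eqref{eq:rec} and \eqref{eq:A-mass}, $n^{j+1}_{b^-}(v)\leq1/\mu$. Letting $j\to\infty$ proves \eqref{eq:A-low}.

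\emph{Step 2: an upper bound.} We show that
\begin{equation}
 W(h)>\gb+\beta b^+\quad\Longrightarrow\quad n_{b^+}(W(h))\geq1/\mu(h).
 \label{eq:A-up}
\end{equation}
Such a value $v=W(h)$ exceeds $\Sb$, so $\Sb+\beta^{-j}(v-\Sb)>\sup W$ for some $j$. We use induction on $j$; the case $j=0$ is vacuous.

If confiscation is used, then $L\geq v-\beta b^+$. If it is not, then $q=1$. In either case $1/q\leq k(v-\beta b^+)$. A levy with posterior zero pays at most $\gb+\beta b^+<v$, so the last term of \eqref{eq:A-mass} vanishes.

On $\{\hat\mu<1\}$, $F$ is absolutely continuous with respect to $M$. Thus $F$-almost every such levy is optimal and has $W(h,g)=(v-g)/\beta$. By \eqref{eq:A-grow}, the induction hypothesis applies at $(h,g)$ and gives
\[
 1/\hat\mu(g)\leq\Gamma\bigl(n_{b^+}((v-g)/\beta)\bigr).
\]
This inequality is trivial where $\hat\mu(g)=1$. Substituting it into \eqref{eq:A-mass} yields $1/\mu\leq n_{b^+}(v)$.

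\emph{Step 3: uniqueness.} By \eqref{eq:A-low} and lower semicontinuity, $n_{b^-}(b^-)\leq1/\varepsilon$. Hence $b^-\geq b_F$. Suppose $c=b^+-b_F>0$. Lemma \ref{lem:n}(a) gives $n_{b^+}(b_F+\beta c)\leq1/\varepsilon$. Both $b_F+\beta c$ and $\gb+\beta b^+$ are below $b^+$, so some history with reputation $\varepsilon$ has a value above both. At that value, Lemma \ref{lem:n}(b) contradicts \eqref{eq:A-up}. Therefore $b^-=b^+=b_F$.

Now \eqref{eq:A-low} gives $W(h)\geq V_F(\mu(h))$. If the inequality were strict, \eqref{eq:A-b} would give $W(h)>b_F\geq\gb+\beta b_F$. Lemma \ref{lem:n}(b) would again contradict \eqref{eq:A-up}. This proves (i).

\emph{Step 4: existence.} Write $b=b_F$, $n=n_b$ and $v=V_F(\mu)$. We first check that $\mu n(v)=1$ whenever $v>\Sb$. Indeed, $n(v)\leq1/\mu\leq1/\varepsilon$, so $n$ is continuous at $v$ by Lemma \ref{lem:n}(c). Minimality of $v$ then forces equality.

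At reputation $\mu$, set $L=\min\{1,v-\beta b\}$, $q=1/k(v-\beta b)$, $y(g)=(v-g)/\beta$, and
\[
 (1-\mu)M(dg)=\mu\bigl[\Gamma(n(y(g)))-1\bigr]F(dg)+q\bigl[1-\mu n(v)\bigr]\Delta_{\gb}(dg).
\]
The fixed-point equation gives $\mu+(1-\mu)m=q\leq1$, and $L=C(q)$. Assign the posterior $1/\Gamma(n(y(g)))$ to each $g\in[0,\gb]$, with one exception. If the added atom is positive, assign to $\gb$ its Bayes posterior, which is weakly lower. These beliefs satisfy Bayes' rule.

We verify that $V_F$ solves the opportunist's Bellman equation. Confiscation pays $L+\beta b\leq v$, with equality when $q<1$. A non-exceptional levy leads to the reputation $\min\{1-\delta,1/n(y(g))\}$, whose value is at most $y(g)$. If $\Gamma(n(y(g)))>1$, that reputation is $1/n(y(g))$, and its value is exactly $y(g)$ by Lemma \ref{lem:n}(b). In the exceptional case, $v=y(\gb)=\Sb$. The next reputation is at most $1/n(\Sb)$ and has value $\Sb$, so the levy $\gb$ pays $v$.

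Thus every action pays at most $v$, and the actions used pay $v$. Since $V_F$ is bounded and $\beta<1$, the strategy is optimal. This is a Markov equilibrium under outside finance.

If $b>\Sb$, then $L\geq\min\{1,(1-\beta)b\}>\gb$, so it is also an equilibrium under internal finance. Finally, $b=\Sb$ requires $k(\gb)\leq n_b(b)\leq1/\varepsilon$, that is, $\gb\geq C(\varepsilon)$. This proves (ii).

\emph{Step 5: the risk comparison.} Suppose $k$ is convex. A product of positive, non-increasing convex functions is convex, and $\Gamma$ is non-decreasing and convex. By induction, every $n_b^j$ is convex in $v$ as an extended-valued function.

Let primes refer to $F'$. A spread has $\gb'\geq\gb$, so $\Sb'\geq\Sb$. For $b,v\geq\Sb'$, the function $g\mapsto\Gamma(n_b^j((v-g)/\beta))$ is convex and lower semicontinuous on $[0,\gb']$. Jensen's inequality and induction in \eqref{eq:rec} give $n'_b(v)\geq n_b(v)$. Hence $b_{F'}\geq b_F$. By Lemma \ref{lem:n}(a),
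\[
 n'_{b_{F'}}(v)\geq n_{b_{F'}}(v)\geq n_{b_F}(v)\qquad(v\geq\Sb').
\]
Part (iii) now follows from \eqref{eq:VF}.
\end{proof}

\section{Default can reverse the ordering}

Keep internal finance but drop the solvency requirement. Suppose an honest government with $G_0\geq L_0$ resigns and collects nothing. Resignation ends the game, so the opportunist never imitates it. Take the benchmark with $T=1$, $\beta=1$ and $p=\gamma=1/2$. Then $k(x)=\max\{1,x^{-1/2}\}$ and $L_0\geq1/4$.

The argument leading to \eqref{eq:A-q} still gives $L_0=\min\{1,V\}$, and $q_1=1/k(V-g)$ after almost every levy that is collected. The probability of no confiscation at date zero is the probability of resignation plus that of an ordinary levy. Every equilibrium therefore satisfies
\begin{equation}
 \sqrt{\min\{1,V\}}=\tfrac12\Bigl(P(G_0\geq L_0)+\E\bigl[k(V-G_0);\,G_0<L_0\bigr]\Bigr).
 \label{eq:B}
\end{equation}

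The deterministic need $0.0425$ is always financed. Equation \eqref{eq:B} becomes $V(V-0.0425)=1/4$, so $V>1/2$.

Now let the need be zero with probability $0.95$ and uniform on $[0.8,0.9]$ otherwise. This is a mean-preserving spread. If $V\geq0.8$, the left side of \eqref{eq:B} exceeds $0.89$. Using $k(x)\leq1+x^{-1/2}$, the right side is at most
\[
 \tfrac12\Bigl(0.8^{-1/2}+0.05\Bigl[1+10\int_0^{0.1}u^{-1/2}\,du\Bigr]\Bigr)<0.75.
\]
Hence $V<0.8$, and every large need ends in resignation. Equation \eqref{eq:B} becomes $2V=0.95+0.05\sqrt V$, so $V<1/2$. Its root is supported by an equilibrium in which the opportunist levies zero with probability $0.95(V^{-1/2}-1)$ and confiscates otherwise.

The spread therefore strictly lowers the value in every equilibrium. A large need provides an alibi only if an honest government could collect it.

\end{document}
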